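\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newenvironment{enuma}{\begin{enumerate}[{\rm(}a{\rm)}]}{\end{enumerate}}
\newenvironment{enumroman}{\begin{enumerate}[{\rm(}i{\rm)}]}{\end{enumerate}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hz}{\simeq_0}

\begin{document}

\title{Shape domination by complexes without base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compactly generated space which is shape dominated by a CW
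complex has the shape of a CW complex. This covers all metrizable and all
locally compact spaces. The same holds for separable spaces and for
Lindel\"of spaces. The result was known for pointed dominations (Edwards and
Geoghegan), and for dominations by finite dimensional complexes (Hastings and
Heller). It is false for inverse systems of complexes, and we show that the
standard counterexample, which comes from Thompson's group $F$, is not the
shape of any topological space.
\end{abstract}

\maketitle

\section*{Introduction}

The shape category has topological spaces as objects. A morphism from $X$ to
$Y$ is a natural transformation $[Y,-]\to[X,-]$ of functors on the homotopy
category of CW complexes, where $[-,-]$ denotes free homotopy classes
\cite{Ma,MS}. From now on, ``complex'' means CW complex. A space is
\emph{stable} if it is isomorphic in this category to a complex, and is
\emph{shape dominated} by a complex $K$ if it is a retract of $K$ in this
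category.

By a theorem of J.~H.~C. Whitehead, a space which is homotopy dominated by a
complex has the homotopy type of a complex. The corresponding question in
shape theory is whether every space which is shape dominated by a complex is
stable. Edwards and Geoghegan showed that the answer is yes for connected
spaces in the \emph{pointed} shape category \cite{EG1,EG2}. Without base
points, the question leads to the problem of splitting free homotopy
idempotents; we refer to \cite{Ge1,Ge2} for its history.

Two things are known about that problem. Dydak and Minc \cite{Dy}, and
independently Freyd and Heller \cite{FH}, found a homotopy idempotent on an
infinite dimensional complex which does not split. So the answer is no if
spaces are replaced by inverse systems of complexes. On the other hand,
Hastings and Heller \cite{HH} proved that homotopy idempotents on finite
dimensional complexes always split. So the answer is yes for compact spaces
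and for spaces of finite shape dimension. As far as we know, the question has
remained open for other spaces, even for locally compact separable metric
spaces. The recent survey \cite[Theorems 33--34]{Gev} states the result in
its pointed form.

Our main theorem answers the question with no compactness or dimension
hypothesis. We call $X$ \emph{compactly generated} if a subset of $X$ is open
whenever its preimage under each map from a compact Hausdorff space is open.
Metrizable spaces, first countable spaces, and locally compact Hausdorff
spaces are all compactly generated.

\begin{Th}\label{ThA}
Let $X$ be a space which is shape dominated by a complex $K$. Assume that
either
\begin{enumroman}
\item $X$ is compactly generated; or
\item $X$ is separable or Lindel\"of; or
\item each component of $K$ has countable fundamental group.
\end{enumroman}
Then $X$ has the shape of a complex.
\end{Th}

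The proof of Theorem \ref{ThA} is at the end of Section \ref{s:adm}. It uses
the directed poset of covering spaces of $K$ to which the dominating map
$u\colon X\to K$ lifts. When $X$ and $K$ are connected and a base point of
$X$ has been fixed, let $\cala(u)$ be the set of subgroups $H\le\pi_1(K)$ such
that $u$ has a pointed lift to the covering space determined by $H$. The
following result holds with no condition on the topology of $X$.

\begin{Th}\label{ThB}
Let $u\colon X\to K$ be a shape domination, where $X$ is a connected space and
$K$ is a connected complex. If $X$ is not stable, then $\cala(u)$ is closed
under countable intersections, but has no smallest member.
\end{Th}

The two halves of Theorem \ref{ThB} are Propositions \ref{p:nomin} and
\ref{p:sigma}. Closure under countable intersections is the main point. As in
\cite{HH}, we start from the fact that an unsplit idempotent gives rise to
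$\pi_1$-injective tori of all dimensions. When $K$ is infinite dimensional,
this is no contradiction. But a space $X$ can be cut into a locally finite
sequence of pieces which map to finite dimensional parts of $K$, and we can
lift the $n$-th piece to the $n$-th member of any given tower of covering
spaces. Since a torus of high dimension cannot avoid the later pieces, the
single map so obtained controls all members of the tower at once. There is no
such construction for an abstract inverse system.

Theorem \ref{ThA} implies that several conditions studied in shape theory
coincide. The terms used here are recalled in Section \ref{s:base}, where the
theorem is proved.

\begin{Th}\label{ThC}
Let $X$ be a space which is compactly generated, separable, or Lindel\"of, and
fix any point $x\in X$. Then the following are equivalent:
\begin{enuma}
\item $X$ is strongly movable;
\item $X$ is shape dominated by a complex;
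\item $X$ has the shape of a complex;
\item $(X,x)$ has the pointed shape of a pointed complex;
\item there is a strong shape equivalence from $X$ to a complex.
\end{enuma}
\end{Th}

The new implication is (b)$\Rightarrow$(c). It shows, for example, that the
unpointed condition (a) forces all homotopy pro-groups of $X$, at all base
points, to be isomorphic to groups.

In Section \ref{s:back}, we collect what we need about dominations and
homotopy idempotents. Section \ref{s:tel} contains the construction with
towers of covering spaces, and Section \ref{s:adm} the proofs of Theorems
\ref{ThA} and \ref{ThB}. Base points and strong shape are treated in Section
\ref{s:base}. In Section \ref{s:ex}, we show that the counterexample of
\cite{Dy,FH} cannot be realized by a space. We also describe there the case
which we have not been able to settle: that of spaces which satisfy none of
the conditions in Theorem \ref{ThA}.

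\smallskip

\textbf{Notation:} No separation axioms are assumed. Paths and homotopies are
concatenated from left to right. Also,
\begin{itemize}
\item $I=[0,1]$, and $T^m$ is the $m$-dimensional torus;
\item a \emph{CW space} is a space with the homotopy type of a complex;
\item the \emph{track} of a homotopy $\Theta\colon X\times I\to Y$, when $X$
has a base point $x$, is the path $\Theta(x,-)$ or its homotopy class; and
\item $f\hz g$ means that $f(x)=g(x)$, and that there is a homotopy from $f$
to $g$ whose track is a nullhomotopic loop.
\end{itemize}
Cohomology is singular cohomology with integer coefficients.


\section{Background on dominations and idempotents}\label{s:back}

The relation $\hz$ is an equivalence relation, and is preserved by composition
on either side with pointed maps. If there is a homotopy with track $\omega$
from a pointed map $f$ to a pointed map $g$, then on fundamental groups,
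\begin{equation}\label{e:conj}
g_*(\gamma)=\omega^{-1}f_*(\gamma)\,\omega .
\end{equation}
The inclusion of any point in a complex is a cofibration. So a map $f$ defined
on a pointed complex $(K,k)$ can be moved by a homotopy whose track is any
given path starting at $f(k)$. We also use the standard fact that homotopy
pullbacks and homotopy equalizers of maps between CW spaces are CW spaces (see
\cite{Mi} and \cite[Chapter 5]{FP}).

By Yoneda's lemma, the shape morphisms from a space $X$ to a complex $K$ are
just the homotopy classes of maps. A map $u\colon X\to K$ is a \emph{shape
domination} if there is a shape morphism $d\colon K\to X$ such that
$d\circ u=\Id_X$. If a shape domination factors through a map from $X$ to
another complex, then that map is also a shape domination.

\begin{Lem}\label{l:hat}
Let $u\colon X\to K$ be a shape domination, with left inverse $d$. For each CW
space $L$ and each map $f\colon X\to L$, let $\widehat f\colon K\to L$
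represent the shape morphism $f\circ d$.
\begin{enuma}
\item We have $\widehat fu\simeq f$, and $\widehat{gf}\simeq g\widehat f$ for
each map $g\colon L\to L'$ of CW spaces.
\item If $x\in X$ is a base point, then $\widehat f$ can be chosen so that
$\widehat fu\hz f$.
\item The map $e=\widehat u\colon K\to K$ satisfies $e^2\simeq e$.
\end{enuma}
\end{Lem}

\begin{proof}
Points (a) and (c) follow from associativity of composition and the relation
$d\circ u=\Id_X$. For (b), let $\omega$ be the track of a homotopy from
$\widehat fu$ to $f$, and move $\widehat f$ by a homotopy whose track at
$u(x)$ is $\omega$.
\end{proof}

A \emph{homotopy idempotent} is a map $e\colon K\to K$ such that
$e^2\simeq e$. It \emph{splits} if there are a complex $P$ and maps
$a\colon K\to P$ and $b\colon P\to K$ such that $ab\simeq\Id_P$ and
$ba\simeq e$. If the idempotent in Lemma \ref{l:hat}(c) splits, then
$au\colon X\to P$ is a shape equivalence with inverse $d\circ b$, and so $X$
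is stable.

The next proposition is contained in the work of Freyd and Heller \cite{FH}
and of Hastings and Heller \cite{HH}. We give the argument in the form that we
need. It depends on two well known facts. First, a pointed self map $e$ of a
connected complex splits if $e^2$ is homotopic to $e$ relative to the base
point (see \cite{EG1,FH}). Second, every proper quotient of Thompson's group
\[ F=\bigl\langle t_0,t_1,t_2,\dots \,\big|\,
t_i^{-1}t_jt_i=t_{j+1}\ \text{for $i<j$}\bigr\rangle \]
is abelian \cite[Theorem 4.3]{CFP}.

\begin{Prop}\label{p:FH}
Let $(K,k)$ be a connected pointed complex, and let $e\colon K\to K$ be a
pointed map which is a homotopy idempotent and does not split. Set
$G=\pi_1(K,k)$ and $\varphi=e_*\colon G\to G$. Then
\begin{enuma}
\item $\varphi^2(G)\ne\varphi(G)$; and
\item for each $m\ge1$, there is a pointed map $\tau\colon T^m\to K$ such that
$e\tau$ is injective on fundamental groups.
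\end{enuma}
\end{Prop}

\begin{proof}
Let $\Phi$ be a homotopy from $e$ to $e^2$, let $x_0\in G$ be its track, and
set $x_i=\varphi^i(x_0)$. By \eqref{e:conj},
\begin{equation}\label{e:xi}
\varphi^{i+2}(g)=x_i^{-1}\varphi^{i+1}(g)\,x_i
\qquad\text{for all $g\in G$ and $i\ge0$.}
\end{equation}
In particular, $x_i^{-1}x_jx_i=x_{j+1}$ whenever $i<j$.

We claim that $x_1\ne x_2$. Assume otherwise, and set $y=x_1=x_2$, so that
$\varphi(y)=y$. The homotopies $e\Phi$ and $e^2\Phi$ combine to give one from
$e^2$ to $e^4$ with track $y^2$. Choose a pointed map $e'$ and a homotopy from
$e'$ to $e^2$ with track $y^2$. Then $e'_*(y)=y$ by \eqref{e:conj}. Hence the
composite homotopies
\[ e'e'\simeq e'e^2\simeq e^4 \qquad\text{and}\qquad
e'\simeq e^2\simeq e^4 \]
both have track $y^4$. Thus $e'e'\hz e'$, and since $k$ is a nondegenerate
base point, these maps are homotopic relative to $k$. So $e'$ splits, and
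hence so does $e$. This contradiction proves the claim.

\smallskip

\noindent\textbf{(a) } If $\varphi^2(G)=\varphi(G)$, then $x_1=\varphi^2(g)$
for some $g\in G$. Then $x_2=\varphi^3(g)=x_1$ by \eqref{e:xi} with $i=1$,
contradicting the claim.

\smallskip

\noindent\textbf{(b) } Upon conjugating by powers of $x_0$, we see that
$x_{r+1}\ne x_{r+2}$ for each $r\ge0$, so that $x_r$ and $x_{r+1}$ do not
commute. The homomorphism $F\to G$ which sends $t_i$ to $x_{r+i}$ thus has
nonabelian image, and is injective. Hence there is a homomorphism
\[ \chi_r\colon\langle x_r,x_{r+1},\dots\rangle\longrightarrow\Z \]
such that $\chi_r(x_r)=1$ and $\chi_r(x_j)=0$ for $j>r$.

The homotopy $\Phi\circ(e\times\Id_I)$, followed by the reverse of $e\Phi$, is
a homotopy from $e^2$ to itself with track $x_0x_1^{-1}$. Regard it as a map
$\alpha\colon K\times S^1\to K$, and define $\tau_m\colon T^m\to K$
inductively by setting
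\[ \tau_1(t)=\alpha(k,t) \qquad\text{and}\qquad
\tau_{m+1}(z,t)=\alpha(\tau_m(z),t). \]
Then $(e\tau_m)_*$ sends a basis of $\pi_1(T^m)$ to the elements
$x_{2i+1}x_{2i+2}^{-1}$ for $0\le i<m$. If a product of powers of these
elements were trivial, and $i$ were the least index with nonzero exponent,
then we would get a contradiction by applying $\chi_{2i+1}$. So $(e\tau_m)_*$
is injective.
\end{proof}


\section{Towers of covering spaces}\label{s:tel}

When $(K,k)$ is a connected pointed complex and $H\le\pi_1(K,k)$, let
$p_H\colon(K_H,k_H)\to(K,k)$ be the connected pointed covering space whose
fundamental group has image $H$. In this section, we assemble a tower of such
coverings into one complex.

\begin{Defi}
A \emph{height function} on a complex $K$ is a continuous map
$h\colon K\to[0,\infty)$ such that for each integer $n\ge0$, the subspace
$h^{-1}([n,n+1])$ is a subcomplex of dimension at most $n+1$.
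\end{Defi}

Every complex $K$ is homotopy equivalent to one with a height function. For
example, we can take the telescope $\bigcup_{n\ge0}K^{(n)}\times[n,n+1]$ of
its skeleta, with $h$ the projection to the second coordinate.

\begin{Defi}\label{d:L}
Let $(K,k)$ be a connected pointed complex with height function $h$, and let
$\bH=(H_0\ge H_1\ge\cdots)$ be a decreasing sequence of subgroups of
$\pi_1(K,k)$. Write $K_n=K_{H_n}$ and $p_n=p_{H_n}$, and set
\[ E_n=(hp_n)^{-1}([n,n+1])\subseteq K_n. \]
Let $L(\bH)$ be the quotient of $\coprod_{n\ge0}E_n$ in which each point of
$E_{n+1}$ of height $n+1$ is identified with its image in $E_n$ under the
covering map $K_{n+1}\to K_n$.
\end{Defi}

The gluing maps are cellular and defined on subcomplexes, so $L(\bH)$ is a
complex. The maps $p_n$ combine to give a map $q\colon L(\bH)\to K$. For each
$n$, the covering maps $K_i\to K_n$ for $i\ge n$ combine to give a map
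\[ r_n\colon (hq)^{-1}\bigl((n,\infty)\bigr)\longrightarrow K_n
\qquad\text{such that}\qquad p_nr_n=q. \]
Thus $r_n$ is a lift of $q$ which is defined only on an open subset of
$L(\bH)$. The next lemma says that this partial lift is enough to determine
how tori of high dimension are lifted.

\begin{Lem}\label{l:torus}
In the situation of Definition \ref{d:L}, fix $n\ge0$ and $m\ge n+2$. Let
$\Theta\colon T^m\times I\to L(\bH)$ be a map such that $q\Theta$ is injective
on fundamental groups, and let $\Lambda\colon T^m\times I\to K_n$ be a lift of
$q\Theta$. Assume that $\Lambda=r_n\Theta$ at each point of $T^m\times\{0\}$
where $r_n\Theta$ is defined. Then there is a point of $T^m\times\{1\}$ where
$r_n\Theta$ is defined and equal to $\Lambda$.
\end{Lem}

\begin{proof}
Set $W=T^m\times I$, and consider its covering by the open sets
\[ W^-=(hq\Theta)^{-1}\bigl([0,n+1)\bigr) \qquad\text{and}\qquad
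W^+=(hq\Theta)^{-1}\bigl((n,\infty)\bigr). \]
Let $\omega$ be a generator of $H^m(W)\cong\Z$.

We first show that $\omega|_{W^-}=0$. Since $q\Theta$ is injective on
fundamental groups, there are a connected covering space $K'$ of $K$ and a
lift $\Psi\colon W\to K'$ of $q\Theta$ which induces an isomorphism of
fundamental groups. Choose a map $c\colon K'\to T^m$ which also induces an
isomorphism of fundamental groups. Then $c\Psi$ is a homotopy equivalence, and
so $\omega=\Psi^*(\xi)$ for some $\xi\in H^m(K')$. The set $\Psi(W^-)$ lies in
the preimage in $K'$ of $h^{-1}([0,n+1])$. This is a complex of dimension at
most $n+1<m$, so $\xi$ restricts trivially to it. Thus $\omega|_{W^-}=0$, and
$\omega$ is the image of some class $\omega'\in H^m(W,W^-)$.

The maps $\Lambda|_{W^+}$ and $r_n\Theta|_{W^+}$ are lifts of the same map to
a covering space. So $W^+$ is the disjoint union of the open set $U$ where
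they agree and the open set $V$ where they differ. By excision,
\[ H^m(W,W^-)\cong H^m(U,U\cap W^-)\oplus H^m(V,V\cap W^-). \]
Decompose $\omega'$ accordingly, and let $\omega_U,\omega_V\in H^m(W)$ be the
images of its two components. Thus $\omega=\omega_U+\omega_V$. By excision
again, the first component restricts to zero in $H^m(V\cup W^-,W^-)$, and so
$\omega_U$ restricts to zero on $V\cup W^-$. Likewise, $\omega_V$ restricts to
zero on $U\cup W^-$.

By hypothesis, $T^m\times\{0\}\subseteq U\cup W^-$. Since the inclusion of
$T^m\times\{0\}$ in $W$ is a homotopy equivalence, this implies that
$\omega_V=0$. If $T^m\times\{1\}$ did not meet $U$, then it would lie in
$V\cup W^-$, and we would also get $\omega_U=0$. This is impossible, since
$\omega\ne0$.
\end{proof}


\section{Admissible subgroups}\label{s:adm}

Until the proof of Theorem \ref{ThA}, we fix a connected space $X$, a point
$x\in X$, and a map $u\colon X\to K$ to a connected complex. Set $k=u(x)$ and
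$G=\pi_1(K,k)$.

\begin{Defi}
A subgroup $H\le G$ is \emph{admissible} if there is a map
$u_H\colon X\to K_H$ such that $p_Hu_H=u$ and $u_H(x)=k_H$. Let $\cala(u)$ be
the set of admissible subgroups.
\end{Defi}

Since $X$ is connected, $u_H$ is unique when it exists. In particular, these
lifts are compatible with the covering maps $K_H\to K_{H'}$ for $H\le H'$.

\begin{Lem}\label{l:adm}
\begin{enuma}
\item The set $\cala(u)$ is closed under overgroups and under finite
intersections.
\item If $g\colon K\to K$ is a pointed map such that $gu\hz u$, then
$g_*(G)\in\cala(u)$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } The first statement is clear. If $H,H'\in\cala(u)$, then
$(u_H,u_{H'})$ sends the connected space $X$ into the base point component of
$K_H\times_KK_{H'}$, and this component is $K_{H\cap H'}$.

\smallskip

\noindent\textbf{(b) } Set $H=g_*(G)$. Then $g$, and hence $gu$, has a pointed
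lift to $K_H$. Starting with this map, lift a homotopy from $gu$ to $u$ with
nullhomotopic track. The track lifts to a loop, so the lifted homotopy ends at
a pointed lift of $u$.
\end{proof}

In the next two propositions, $u$ is a shape domination, and we use the
notation of Lemma \ref{l:hat}. Recall that $\widehat u$ does not split if $X$
is not stable. So together, they prove Theorem \ref{ThB}.

\begin{Prop}\label{p:nomin}
Assume that $u$ is a shape domination, and that $\widehat u$ does not split.
Then $\cala(u)$ has no smallest member.
\end{Prop}

\begin{proof}
Assume that $H$ is the smallest member. Choose $s=\widehat{u_H}\colon K\to
K_H$ so that $su\hz u_H$, and set $e=p_Hs$ and $\varphi=e_*$. Then $e$ is a
pointed map, $e\simeq\widehat u$ by Lemma \ref{l:hat}(a), and
$\varphi(G)\le H$. Also, $eu\hz u$, and hence $e^2u\hz u$. So $\varphi^2(G)$
is admissible by Lemma \ref{l:adm}(b), and
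\[ H\le\varphi^2(G)\le\varphi(G)\le H. \]
This contradicts Proposition \ref{p:FH}(a).
\end{proof}

\begin{Prop}\label{p:sigma}
Assume that $u$ is a shape domination, and that $\widehat u$ does not split.
Then $\cala(u)$ is closed under countable intersections.
\end{Prop}

\begin{proof}
Neither the hypotheses nor the conclusion are affected if we compose $u$ with
a homotopy equivalence of complexes. So we can assume that $K$ has a height
function $h$. By Lemma \ref{l:adm}(a), it suffices to show that
$\bigcap_nH_n$ is admissible for each decreasing sequence
$\bH=(H_0\ge H_1\ge\cdots)$ in $\cala(u)$. We use the notation of Section
\ref{s:tel}, and set $L=L(\bH)$ and $u_n=u_{H_n}$.

\smallskip

\noindent\textbf{Step 1: } The sets $X_i=(hu)^{-1}([i,i+1])$ form a locally
finite closed covering of $X$, and $u_i(X_i)\subseteq E_i$ for each $i$. Since
the lifts $u_i$ are compatible, the resulting maps $X_i\to L$ agree on
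overlaps. They thus define a continuous map
\[ \ell\colon X\longrightarrow L \qquad\text{such that}\qquad q\ell=u. \]

Now fix $n\ge0$. Let $\ell'\colon X\to L'$ be the result of the same
construction applied to the sequence $(H_{\max(i,n)})_{i\ge0}$. The covering
maps $K_{\max(i,n)}\to K_i$ and $K_{\max(i,n)}\to K_n$ induce maps
$\pi\colon L'\to L$ and $r'\colon L'\to K_n$. Note that $r'$ is defined on all
of $L'$. These maps satisfy the relations
\begin{equation}\label{e:rel}
\pi\ell'=\ell,\qquad r'\ell'=u_n,\qquad p_nr'=q\pi,\qquad r_n\pi=r',
\end{equation}
where the last one holds wherever $r_n\pi$ is defined. We take $\ell(x)$ and
$\ell'(x)$ as base points of $L$ and $L'$, so that $q$, $\pi$, and $r'$ are
all pointed maps.

\smallskip

\noindent\textbf{Step 2: } We claim that
\begin{equation}\label{e:track}
\text{if $\gamma$ is the track of a homotopy from $\ell$ to itself, then
$q_*(\gamma)\in H_n$.}
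\end{equation}
To prove this, consider the space
\[ Z=\bigl\{(z,\omega)\in L'\times L^I \,\big|\,
\omega(0)=\omega(1)=\pi(z)\bigr\}. \]
It is the homotopy equalizer of $\pi$ with itself, and hence is a CW space.
The map $\ell'$ and the given homotopy define a map $f\colon X\to Z$, with
$f(x)=(\ell'(x),\gamma)$. By Lemma \ref{l:hat}(b), we can choose
$\widehat f\colon K\to Z$ so that $\widehat f(k)=f(x)$. Its two coordinates
are a pointed map $t\colon K\to L'$, and a homotopy
$\Xi\colon K\times I\to L$ from $\pi t$ to itself with track $\gamma$.

Apply Lemma \ref{l:hat}(a) to the map $Z\to K$ which sends $(z,\omega)$ to
$q\pi(z)$. This shows that the pointed map $e=q\pi t$ is homotopic to
$\widehat u$. So by Proposition \ref{p:FH}(b), applied with $m=n+2$, there is
a pointed map $\tau\colon T^m\to K$ such that $e\tau$ is injective on
fundamental groups. Set
\[ \Theta=\Xi\circ(\tau\times\Id_I)\colon T^m\times I\longrightarrow L. \]
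Thus $\Theta$ restricts to $\pi t\tau$ at both ends, it has track $\gamma$,
and $q\Theta$ is injective on fundamental groups.

By \eqref{e:rel}, the pointed map $\Lambda_0=r't\tau\colon T^m\to K_n$ is a
lift of $e\tau$. Extend it to a lift $\Lambda\colon T^m\times I\to K_n$ of
$q\Theta$, and set $\Lambda_1=\Lambda(-,1)$. By \eqref{e:rel} again,
\[ r_n\Theta(z,0)=r_n\Theta(z,1)=\Lambda_0(z) \]
for each $z\in T^m$ such that $r_n$ is defined at $\pi t\tau(z)$. So Lemma
\ref{l:torus} applies, and shows that $\Lambda_1(z)=\Lambda_0(z)$ for some
$z$. Since $\Lambda_0$ and $\Lambda_1$ are both lifts of $e\tau$, and $T^m$ is
connected, they are equal. Thus the lift of $q\gamma$ which starts at the base
point of $K_n$ is a loop. This proves \eqref{e:track}.

\smallskip

\noindent\textbf{Step 3: } Choose $s=\widehat\ell\colon K\to L$ and
$s'=\widehat{\ell'}\colon K\to L'$ so that $su\hz\ell$ and $s'u\hz\ell'$. Both
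are pointed maps, and we can choose $s$ independently of $n$. By Lemma
\ref{l:hat}(a), there is a homotopy from $\pi s'$ to $s$; let
$\gamma\in\pi_1(L)$ be its track. The composite homotopy
\[ \ell=\pi\ell'\hz\pi s'u\simeq su\hz\ell \]
also has track $\gamma$. Hence $g=q_*(\gamma)$ lies in $H_n$ by
\eqref{e:track}. Since $q\pi s'=p_nr's'$, we now get from \eqref{e:conj} that
\[ (qs)_*(G)=g^{-1}\bigl((p_nr's')_*(G)\bigr)g\le g^{-1}H_ng=H_n. \]

This holds for each $n$, and so $(qs)_*(G)\le\bigcap_nH_n$. Since
$(qs)u\hz q\ell=u$, the subgroup $(qs)_*(G)$ is admissible by Lemma
\ref{l:adm}(b). Hence its overgroup $\bigcap_nH_n$ is also admissible.
\end{proof}

It remains to pass from countable intersections to arbitrary ones. Here, $u$
need not be a domination.

\begin{Prop}\label{p:min}
Assume that $\cala(u)$ is closed under countable intersections. If $G$ is
countable, or if $X$ is compactly generated, then $\cala(u)$ has a smallest
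member.
\end{Prop}

\begin{proof}
Let $J$ be the intersection of all members of $\cala(u)$. We must show that
$J$ is admissible. If $G$ is countable, then $J$ is the intersection of
countably many members, and we are done. So assume that $X$ is compactly
generated.

The complex $K$ is covered by contractible open subsets. Let $V$ be one of
them, and set $U=u^{-1}(V)$. For $H\in\cala(u)$ and $y,y'\in U$, write
$y\sim_Hy'$ if $u_H(y)$ and $u_H(y')$ lie in the same sheet of $K_H$ over $V$.
The classes of this equivalence relation are open, and the relation gets finer
as $H$ gets smaller. Write $y\sim y'$ if $y\sim_Hy'$ for all $H\in\cala(u)$.

We claim that each class $D$ of $\sim$ is open in $X$. Let $c\colon C\to X$ be
a map from a compact Hausdorff space, and fix $z\in c^{-1}(D)$. Choose a
compact neighborhood $N\subseteq c^{-1}(U)$ of $z$. For each $H\in\cala(u)$,
the number $\nu(H)$ of classes of $\sim_H$ which meet $c(N)$ is finite by
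compactness. These numbers are bounded, since for any sequence
$H_1,H_2,\dots$ in $\cala(u)$ and each $i$, we have
$\nu(H_i)\le\nu(\bigcap_jH_j)$. Choose $H$ so that $\nu(H)$ is as large as
possible. Then for each $H'\in\cala(u)$, the relations $\sim_{H\cap H'}$ and
$\sim_H$ agree on $c(N)$, and so $\sim$ and $\sim_H$ agree on $c(N)$. Thus
$N\cap c^{-1}(D)$ is open in $N$, and is a neighborhood of $z$. This proves
that $c^{-1}(D)$ is open, and the claim follows since $X$ is compactly
generated.

Let $X'$ be the set of all $y\in X$ for which there is a point $w(y)\in K_J$
whose image in $K_H$ is $u_H(y)$ for each $H\in\cala(u)$. There is at most one
such point, by definition of $J$. Also, $x\in X'$, and $w(x)=k_J$. Assume that
$D\subseteq u^{-1}(V)$ is a class as above, and that $y\in D\cap X'$. Let
$\sigma\colon V\to K_J$ be the section which passes through $w(y)$. For each
$y'\in D$ and each $H\in\cala(u)$, the point $u_H(y')$ and the image of
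$\sigma u(y')$ in $K_H$ both lie over $u(y')$, and both lie in the sheet which
contains $u_H(y)$. So they are equal. Thus $D\subseteq X'$, and
$w|_D=\sigma u|_D$.

As $V$ varies, these classes $D$ form an open covering of $X$, and each of
them is either contained in $X'$ or disjoint from it. Since $X$ is connected,
we conclude that $X'=X$. Also, $w$ is continuous on each class. So $w$ is a
pointed lift of $u$ to $K_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Let $u\colon X\to K$ be a shape domination, where $X$ and $K$ need no longer
be connected.

We first reduce (ii) to (iii). If $X$ is separable, then $u(X)$ lies in a
countable subcomplex of $K$, since this holds for the image of a countable
dense subset and subcomplexes are closed. If $X$ is Lindel\"of, then choose
one point of $u(X)$ in each open cell which it meets. These points form a
closed discrete subset of the Lindel\"of space $u(X)$, so there are only
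countably many, and again $u(X)$ lies in a countable subcomplex. In both
cases, we can replace $K$ by that subcomplex, and then (iii) holds.

Now assume (i) or (iii). Let $K^j$ run through the components of $K$ which
meet $u(X)$, and set $X^j=u^{-1}(K^j)$. Thus $X$ is the topological sum of the
$X^j$. By Lemma \ref{l:hat}(a), each map from $X$ to a discrete space factors
through $u$, and hence each $X^j$ is connected. Also, $X^j$ is a retract of
$X$. So the restriction $X^j\to K^j$ of $u$ is a shape domination, and $X^j$
is compactly generated if $X$ is.

If $X^j$ were not stable, then Theorem \ref{ThB} would contradict Proposition
\ref{p:min}. So for each $j$, there is a shape equivalence $X^j\to P^j$ to a
complex. The sum of these maps is a shape equivalence from $X$ to
$\coprod_jP^j$.
\end{proof}


\section{Base points and strong shape}\label{s:base}

Following Dydak and Nowak \cite{DN}, we call a map $v\colon X\to Y$ a
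\emph{strong shape equivalence} if the following two conditions hold for each
complex $L$. First, each map $X\to L$ factors through $v$ up to homotopy.
Second, for each pair of maps $g,g'\colon Y\to L$, each homotopy from $gv$ to
$g'v$ is homotopic, relative to $X\times\{0,1\}$, to one induced by a homotopy
from $g$ to $g'$. A pointed map is a \emph{pointed shape equivalence} if it
induces bijections on pointed homotopy classes of maps to all pointed
complexes.

It is known that a stable space is also stable in the pointed sense (see
\cite[Theorem 32]{Gev}). We recover this in the next proposition, since it
follows quickly from the statement about strong shape.

\begin{Prop}\label{p:strong}
Let $v\colon X\to P$ be a shape equivalence from an arbitrary space to a
complex. Then
\begin{enuma}
\item $v$ is a strong shape equivalence; and
\item $v\colon(X,x)\to(P,v(x))$ is a pointed shape equivalence for each
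$x\in X$.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a) } Let $A$ and $B$ be the groups of homotopies from $\Id_P$ to
itself and from $v$ to itself, respectively, modulo homotopy relative to the
ends. Composition with $v$ defines a homomorphism $v^*\colon A\to B$. Its
image is central: for $\alpha\in A$ and $\beta\in B$, the map
$(y,s,t)\mapsto\alpha(\beta(y,s),t)$ shows that $v^*(\alpha)$ commutes with
$\beta$.

Let $\pi\colon E\to P$ be a Hurewicz fibration where $E$ is a CW space, and
let $f\colon X\to E$ be a lift of $v$. Since $v$ is a shape equivalence, there
is $\sigma\colon P\to E$ such that $\sigma v\simeq f$, and then
$\pi\sigma\simeq\Id_P$. By homotopy lifting, we can arrange that $\sigma$ be a
section. A homotopy from $\sigma v$ to $f$ now projects to an element
$\beta\in B$.

Apply this first when $E$ is the free loop space of $P$, and $f$ corresponds
to a given element $\beta_1\in B$. Then $\sigma$ corresponds to some
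$\alpha\in A$, and $v^*(\alpha)\beta=\beta\beta_1$. Since $v^*(\alpha)$ is
central, it is equal to $\beta_1$. Thus $v^*$ is surjective.

For general $E$, we can therefore write $\beta=v^*(\alpha)$, and lift $\alpha$
to a homotopy from $\sigma$ to another section $\sigma'$. The resulting
homotopy from $\sigma'v$ to $f$ projects to the identity element of $B$. Given
$g,g'\colon P\to L$, apply this to
\[ E=\bigl\{(z,\omega)\in P\times L^I \,\big|\,
\omega(0)=g(z),\ \omega(1)=g'(z)\bigr\}. \]
Here, $f$ is an arbitrary homotopy from $gv$ to $g'v$, and $\sigma'$ is a
homotopy from $g$ to $g'$. The homotopy from $\sigma'v$ to $f$ gives a map
$X\times I\times I\to L$ whose two remaining sides are the images under $g$
and $g'$ of a homotopy which is trivial in $B$. So $\sigma'v$ and $f$ are
homotopic relative to their ends.

\smallskip

\noindent\textbf{(b) } We first note that if $f\hz f'$ are maps from $(X,x)$
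to a complex $L$, then they are homotopic relative to $x$, even if $x$ is
degenerate. To see this, replace $L$ by a metrizable ANR of the same pointed
homotopy type. Then $L^I$ is also a metrizable ANR, so the inclusion of each
of its points is a closed cofibration. By the covering homotopy extension
theorem \cite{St}, applied to the fibration $L^I\to L\times L$, there is a
self map of $L^I$ over $L\times L$ which sends a given nullhomotopic loop to a
constant loop. Now compose the homotopy $X\to L^I$ with this self map.

By Lemma \ref{l:hat}(b), each pointed map $f\colon X\to L$ satisfies
$f\hz gv$ for some pointed map $g\colon P\to L$. If $g$ and $g'$ are pointed
maps such that $gv\hz g'v$, then $g\hz g'$ by (a). So $v$ induces a bijection
on pointed homotopy classes.
\end{proof}

Let $(X_\lambda,p_{\lambda\mu})$ be an expansion of $X$ in the homotopy
category of complexes, such as its \v Cech system \cite{MS}. Then $X$ is
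\emph{strongly movable} if each $\lambda$ has an index $\lambda'\ge\lambda$
with the following property: for each $\nu\ge\lambda$, there is a homotopy
class $r\colon X_{\lambda'}\to X_\nu$ such that
\[ p_{\lambda\nu}r=p_{\lambda\lambda'} \qquad\text{and}\qquad
rp_{\lambda'\kappa}=p_{\nu\kappa}\quad\text{for all large $\kappa$.} \]
This condition does not depend on the choice of expansion.

\begin{proof}[Proof of Theorem \ref{ThC}]
By Theorem \ref{ThA}, (b) implies (c). By Proposition \ref{p:strong}, (c)
implies (d) and (e), and the converse implications are standard. Also, (c)
implies (a), since a stable space has a constant expansion.

The relation between strong movability and domination goes back to Watanabe
\cite{Wa}; we recall why (a) implies (b). Fix $\lambda$, let $\lambda'$ be an
index for $\lambda$ as above, and let $\mu$ be one for $\lambda'$. For each
$\nu\ge\lambda$, let $r_\nu\colon X_{\lambda'}\to X_\nu$ be as in the
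definition. When $\nu\le\nu'$, the classes $r_\nu$ and $p_{\nu\nu'}r_{\nu'}$
agree after composition with $p_{\lambda'\kappa}$ for $\kappa$ large. Since
$p_{\lambda'\mu}$ factors through $p_{\lambda'\kappa}$, they also agree after
composition with $p_{\lambda'\mu}$. So the classes $r_\nu p_{\lambda'\mu}$
define a shape morphism $X_\mu\to X$. By the second condition on the $r_\nu$,
it is left inverse to the projection $X\to X_\mu$.
\end{proof}


\section{Examples}\label{s:ex}

Taking expansions embeds the shape category as a full subcategory of the
category of pro-objects in the homotopy category of complexes \cite{MS}. We
say that an inverse system is \emph{realized} by a space $X$ if it is
isomorphic there to an expansion of $X$.

\begin{Ex}\label{ex:F}
Set $K=K(F,1)$, and let $e\colon K\to K$ be induced by the endomorphism which
sends $t_i$ to $t_{i+1}$ for all $i$. Then the tower
\[ K\xleftarrow{\ e\ }K\xleftarrow{\ e\ }K\xleftarrow{\ e\ }\cdots \]
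is not realized by any topological space, and $e$ does not split in the shape
category of all topological spaces.
\end{Ex}

\begin{proof}
The map $e$ is the unsplit homotopy idempotent of \cite{Dy,FH}. In the
pro-category, it splits through the tower. So if a space $X$ realized the
tower, then $e$ would split through $X$ in the shape category. Assume that it
splits through some space $X$. Since $F$ is countable, $X$ is stable by
Theorem \ref{ThA}(iii). Then $e$ splits through a complex, which is a
contradiction.
\end{proof}

The next example shows that the two properties in Theorem \ref{ThB} are
compatible for inverse systems indexed by an uncountable directed set.

\begin{Ex}\label{ex:omega1}
For each countable ordinal $\alpha$, let $G_\alpha$ be the group of all
permutations of the interval $[\alpha,\omega_1)$, regarded as a subgroup of
$G_0$. Then the inverse system $(BG_\alpha)_{\alpha<\omega_1}$ is a retract of
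$BG_0$ in the pro-category, and is not isomorphic to a complex. The overgroups
in $G_0$ of the $G_\alpha$ form a family which is closed under countable
intersections and has no smallest member.
\end{Ex}

\begin{proof}
Call an injection $[\beta,\omega_1)\to[\alpha,\omega_1)$ \emph{standard} if
the complement of its image is countably infinite. It induces a homomorphism
$G_\beta\to G_\alpha$, and any two homomorphisms obtained in this way are
conjugate in $G_\alpha$. The inclusion is standard when
$\beta\ge\alpha+\omega$, and composites of standard injections with inclusions
are standard. So standard injections $[0,\omega_1)\to[\alpha,\omega_1)$ define
a morphism from $BG_0$ to the system, and this is left inverse to the
projection to $BG_0$.

The associated idempotent is induced by a standard self injection of
$[0,\omega_1)$. If it split, then the induced endomorphism of $G_0$ would be
conjugate to an idempotent endomorphism. But each of its conjugates is again
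induced by a standard injection, and hence has strictly larger image than its
square. The last statement is clear.
\end{proof}

By Theorem \ref{ThA}, this system is not realized by any compactly generated,
separable, or Lindel\"of space. We do not know whether it is realized by some
other space, nor whether conditions (i)--(iii) can be dropped from Theorem
\ref{ThA} altogether.


\end{document}
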